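\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.} }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof}. }

\begin{document}

\begin{center}
{\Large Forbidden patterns and periodic orbits of shifts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent \textbf{Abstract.} A theorem of Amig\'{o}, Elizalde and Kennel states that the shift on $N\geq 2$ symbols realizes all order patterns of length at most $N+1$, and has forbidden root patterns of every greater length. We give a short, self-contained proof. The idea is to close a pattern into a cycle and to realize it by a periodic orbit. The first half of the theorem then comes down to the fact that a cycle of length at least three is not an involution. The second half follows from the same fact and the pigeonhole principle, applied to a single family of patterns. The argument also covers two-sided shifts, sawtooth maps and the baker's map.

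\medskip

\noindent \textit{Keywords:} Order patterns. Shift maps. Periodic orbits. Descents.

\section{Introduction}

When a map acts on a totally ordered set, any $L$ successive, distinct points of an orbit stand in some relative order, their \textit{order pattern}. A piecewise monotone interval map produces only exponentially many patterns of length $L$ \cite{BKP}, so most long patterns are \textit{forbidden}: no orbit displays them. A pattern that contains a forbidden one in consecutive positions is forbidden too. All the information is therefore carried by the minimal forbidden patterns, called \textit{root} patterns. See \cite{Book} for this subject and its uses in time series analysis.

The basic example is the shift on $N\geq 2$ symbols. The main theorem of Amig\'{o}, Elizalde and Kennel \cite[Propositions 3--5]{AEK} says that \textit{it has no forbidden patterns of length $L\leq N+1$, and it has forbidden root patterns of each length $L\geq N+2$}. Their proof realizes the short patterns by three separate constructions, after a reduction by symmetry. For the root patterns it sets up a block decomposition governed by four rules, decides with it which `spiralling' patterns are allowed, and then selects two families according to the parity of $N$. Later, Elizalde \cite{Eli} found a formula for the number of symbols needed to realize an arbitrary pattern, and deduced that exactly six patterns of length $N+2$ are forbidden; see \cite{EM} for a characterization valid for all signed shifts. Much of the work in these characterizations is caused by the last point of the pattern. It has no prescribed successor, so a suitable tail has to be attached to the realizing sequence, and exceptional cases arise.

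Our observation is that the theorem can be proved without ever choosing a tail. We let the first point be the successor of the last one, and look for a periodic orbit. This fails for some allowed patterns, but it succeeds for all those of length at most $N+1$, and it still succeeds when the largest term of a pattern of length $N+1$ is stretched into a decreasing run. We then exhibit, for each $L\geq N+2$, a forbidden pattern that takes this form as soon as either end is removed. Both halves of the theorem thus rest on one construction, and no block rules, parity cases or classification of patterns are needed.

Several ingredients are known. The cycle of a pattern is used in \cite{Eli}. Our Lemma 1 is part of the Gessel--Reutenauer correspondence \cite{GR}; see \cite[Theorem 1]{CDP} and, in the language of shifts, \cite[Theorem 2.1]{AE}. We prove it in a few lines by following a term until it becomes the maximum, a device taken from \cite[Sect. 2]{Eli}. The obstruction (\ref{mono}) below is rule (R4) of \cite{AEK}. Spirals and long monotone runs occur in the root patterns of \cite{AEK}, and such runs also in those of \cite{EL}. The shortest member of our family is one of the six patterns of \cite{Eli}. What we add is the reduction of the whole theorem to periodic orbits, by means of Lemma 2 and the family (\ref{family}).

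Sect. 2 fixes the terminology and Sect. 3 contains the two lemmas. The theorem is proved in Sect. 4, as Propositions 1 and 2, and it is carried over to two-sided shifts in Sect. 5. None of the cited results is used in the proofs.

\section{Shift systems and order patterns}

Throughout, $N\geq 2$ and $\Omega =\{0,1,\ldots ,N-1\}$. The space $\Omega ^{\mathbb{N}_{0}}$ of sequences $\omega =(\omega _{0},\omega _{1},\ldots )$ carries the lexicographical order, and the \textit{one-sided shift} acts on it by $(\Sigma \omega )_{n}=\omega _{n+1}$. An overbar means periodic repetition. Deleting a common first symbol does not affect a lexicographical comparison, so
\begin{equation}
\omega <\omega ^{\prime }\ \text{ and }\ \omega _{0}=\omega _{0}^{\prime }\quad \Longrightarrow \quad \Sigma \omega <\Sigma \omega ^{\prime }.  \label{mono}
\end{equation}

It is convenient to specify an order pattern by a \textit{series}, by which we mean a list $y=(y_{0},\ldots ,y_{L-1})$ of distinct real numbers. The order pattern of $y$ is the permutation $[\pi _{0},\ldots ,\pi _{L-1}]$ such that $y_{\pi _{0}}<\cdots <y_{\pi _{L-1}}$. Given a self-map $T$ of a totally ordered set, a point $x$ \textit{realizes} $y$ if
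\begin{equation*}
T^{i}(x)<T^{j}(x)\quad \text{whenever}\quad y_{i}<y_{j}.
\end{equation*}
The series, or its pattern, is \textit{allowed} if some point realizes it, and \textit{forbidden} otherwise. Only the relative order of the terms matters, so we may replace them by their ranks $0,1,\ldots ,L-1$.

A forbidden series defines a \textit{forbidden root pattern} if all its proper subseries of consecutive terms are allowed. In the words of \cite{AEK}, its pattern is not an outgrowth of a shorter forbidden one. If $x$ realizes $y$, then $T^{i}(x)$ realizes $(y_{i},\ldots ,y_{j})$. Hence it is enough to check the two subseries obtained by deleting the first term or the last term.

\section{Order patterns and periodic orbits}

Write a series $y$ of length $L$ in ranks and read its indices modulo $L$. The \textit{cycle} of $y$ is the cyclic permutation $f$ of $\{0,\ldots ,L-1\}$ given by
\begin{equation*}
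f(y_{n})=y_{n+1}.
\end{equation*}
A \textit{descent} of $f$ is a number $a\in \{0,\ldots ,L-2\}$ with $f(a)>f(a+1)$.

\head{Lemma 1} If the cycle of $y$ has at most $N-1$ descents, then $y$ is realized by a periodic point of the one-sided shift on $N$ symbols.

\pf Let $\omega _{n}$ be the number of descents of $f$ smaller than $y_{n}$. This defines a periodic sequence $\omega \in \Omega ^{\mathbb{N}_{0}}$. Suppose that $y_{i}<y_{j}$, and take the least $t\geq 1$ with $y_{i+t}>y_{j+t}$. It exists because these two terms are never equal and the first one eventually takes the value $L-1$. For $0\leq s<t$ we have $y_{i+s}<y_{j+s}$, and hence
\begin{equation*}
\omega _{i+s}\leq \omega _{j+s}.
\end{equation*}
For $s=t-1$ this inequality is strict, since $f$ reverses the order of $y_{i+s}$ and $y_{j+s}$ and so has a descent $a$ with $y_{i+s}\leq a<y_{j+s}$. Therefore $\Sigma ^{i}\omega <\Sigma ^{j}\omega $. $\square $

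\head{Example 1} For $y=(0,5,4,3,1,2)$ the values $f(0),\ldots ,f(5)$ are $5,2,0,1,3,4$. The descents are $0$ and $1$, so $y$ is realized on three symbols by $\omega =(\overline{0,2,2,2,1,2})$. $\square $

\head{Lemma 2} Let $y$ be a series of length $L=N+k$, $k\geq 1$, whose $k$ largest terms appear consecutively and in decreasing order. Then its cycle has at most $N-1$ descents.

\pf Let first $k=1$. The only permutation of $\{0,\ldots ,N\}$ with $N$ descents is $a\mapsto N-a$. Being an involution, it is not a cycle of length $N+1\geq 3$.

For $k>1$, the series contains the run of ranks $L-1,L-2,\ldots ,N$. Shrink this run to its last term $N$, and let $g$ be the cycle of the resulting series of length $N+1$. The list $f(0),\ldots ,f(L-1)$ is obtained from the list $g(0),\ldots ,g(N)$ by raising the largest entry from $N$ to $L-1$ and then appending $N,N+1,\ldots ,L-2$. Since $g(N)<N$, this creates no descent, and the bound follows from the case $k=1$. $\square $

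\section{Root patterns and one-sided shifts}

The first half of the theorem is now immediate.

\head{Proposition 1} Every order pattern of length $L\leq N+1$ is allowed for the one-sided shift on $N$ symbols.

\pf The cycle has at most $N-1$ descents. This is trivial if $L\leq N$. If $L=N+1$ it is Lemma 2 with $k=1$, whose hypothesis then always holds. Now apply Lemma 1. $\square $

\medskip

For the second half, let $L\geq N+2$ and $k=L-N-1\geq 1$, and consider the series of length $L$
\begin{equation}
z=\Bigl(-1,\ \ k,\,k-1,\,\ldots ,\,1,\ \ -\tfrac{1}{2},\,\tfrac{1}{4},\,\ldots ,\,\bigl(-\tfrac{1}{2}\bigr)^{N}\Bigr).  \label{family}
\end{equation}
It jumps from its minimum to its maximum, runs down to $z_{k}=1$, and then spirals in towards $0$.

\head{Proposition 2} For each $L\geq N+2$, the series (\ref{family}) defines a forbidden root pattern of length $L$ of the one-sided shift on $N$ symbols.

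\pf Let $J=\{0\}\cup \{k,k+1,\ldots ,k+N-1\}$. For $i,j\in J$,
\begin{equation}
z_{i}<z_{j}\quad \Longrightarrow \quad z_{i+1}>z_{j+1}.  \label{reverse}
\end{equation}
Indeed, the smallest term $z_{0}$ is followed by the largest one, and $z_{i+1}=-z_{i}/2$ for all the other $i\in J$. Suppose that $\omega $ realizes $z$. As $|J|=N+1$, there are two indices $i,j\in J$ with $\omega _{i}=\omega _{j}$, say with $z_{i}<z_{j}$. Then $\Sigma ^{i}\omega <\Sigma ^{j}\omega $, and (\ref{mono}) gives $\Sigma ^{i+1}\omega <\Sigma ^{j+1}\omega $, contrary to (\ref{reverse}). So $z$ is forbidden.

Deleting the first or the last term of $z$ leaves a series of length $N+k$ whose $k$ largest terms form the run $k,k-1,\ldots ,1$. By Lemmas 2 and 1, both of these series are allowed. $\square $

\medskip

This completes the proof of the theorem.

\head{Example 2} Take $N=3$ and $L=7$. In ranks, $z=(0,6,5,4,1,3,2)$, and its order pattern is $[0,4,6,5,3,2,1]$. The terms $0<1<3<4$ are followed by $6>3>2>1$, respectively, so four different symbols would be needed. Without its last term, $z$ has the pattern of Example 1. Without its first term it has ranks $(5,4,3,0,2,1)$ and is realized by $(\overline{2,2,2,0,1,0})$. $\square $

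\head{Remark} The patterns used for $L>N+2$ in the proof of \cite[Proposition 5]{AEK} consist of $N$ segments, the first and the last of length two, which requires $N\geq 3$. (Further root patterns are listed there without proof.) The family (\ref{family}) includes the case $N=2$.

\head{Corollary 1} Propositions 1 and 2 hold for the sawtooth map $S_{N}:u\mapsto Nu\bmod 1$ on $[0,1)$.

\pf Expansion in base $N$ is an order-preserving bijection from $[0,1)$ onto the sequences that do not end in $\overline{N-1}$, and it turns $S_{N}$ into $\Sigma $. Hence $z$ remains forbidden. The sequences supplied by Lemma 1 for lengths at least two are periodic and not constant, so they do not end in $\overline{N-1}$. Hence the patterns they realize remain allowed. $\square $

\section{Root patterns and two-sided shifts}

The \textit{two-sided shift} acts on $\Omega ^{\mathbb{Z}}$ by the same formula $(\Sigma \omega )_{n}=\omega _{n+1}$. As in \cite{AEK}, two bisequences are compared lexicographically by their right halves $(\omega _{0},\omega _{1},\ldots )$ and, if these coincide, by their left halves $(\omega _{-1},\omega _{-2},\ldots )$.

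This tie-breaking rule creates new allowed patterns. For $N=2$, the bisequence whose only nonzero symbol is $\omega _{1}=1$ satisfies $\Sigma ^{3}\omega <\Sigma ^{2}\omega <\omega <\Sigma \omega $. No one-sided binary sequence does, because the last inequality forces $\omega _{0}=0$ and the first one forces $\omega _{2}=1$. So we transfer the proofs of Sect. 4 rather than their conclusions. The result contains \cite[Proposition 6]{AEK}.

\head{Proposition 3} For the two-sided shift on $N$ symbols, every order pattern of length $L\leq N+1$ is allowed, and (\ref{family}) defines a forbidden root pattern of each length $L\geq N+2$.

\pf If a one-sided sequence realizes a series, then so does every bisequence having it as right half, since no ties occur. It remains to see that $z$ is forbidden, and for this only (\ref{mono}) was used. That property still holds: if $\omega _{0}=\omega _{0}^{\prime }$, the shift deletes the same first symbol from both right halves and prefixes it to both left halves, which changes neither comparison. $\square $

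\head{Example 3} Order $[0,1)^{2}$ lexicographically and consider the baker's map
\begin{equation*}
B(u,v)=\Bigl(2u-a,\ \frac{v+a}{2}\Bigr),\qquad a=\lfloor 2u\rfloor .
\end{equation*}
It satisfies (\ref{mono}) with $a\in \{0,1\}$ in the role of the first symbol. Its first coordinate evolves by $S_{2}$, so it realizes every pattern that $S_{2}$ does. By Corollary 1 and the first part of the proof of Proposition 2, $B$ allows all patterns of length at most $3$ and has a forbidden root pattern of each length $L\geq 4$. $\square $

\end{document}
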